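\documentclass[12pt,a4paper]{article}

\usepackage[english]{babel}
\usepackage{amssymb,amsmath,amsthm}

\DeclareMathOperator{\GL}{GL} \DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PSL}{PSL} \DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Sp}{Sp} \DeclareMathOperator{\PSp}{PSp}
\DeclareMathOperator{\Aut}{Aut} \DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Sym}{Sym} \DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\Inndiag}{Inndiag}
\newcommand{\Oo}{\mathrm{O}}
\newcommand{\PO}{\mathrm{PO}}
\newcommand{\POm}{\mathrm{P}\Omega}
\newcommand{\PGaL}{\mathrm{P}\Gamma\mathrm{L}}
\newcommand{\X}{\mathfrak{X}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\newtheorem{lem}{Lemma}
\newtheorem{thm}[lem]{Theorem}
\newtheorem{cor}[lem]{Corollary}
\theoremstyle{remark}
\newtheorem{exmp}[lem]{{\slshape Example}}

\begin{document}

{\bfseries 2020MSC} 20D20, 20D10

\begin{center}
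{\bfseries An arithmetic existence criterion for Hall subgroups\\ of finite groups}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{small}
{\bfseries Abstract.} We determine the almost simple groups that have a $\pi$-Hall subgroup. This solves a problem of Revin and Vdovin and turns their existence criterion into an arithmetic one, for every finite group and every set $\pi$. We also extend the criterion to Hall subgroups with restricted composition factors, decide when the class $E_\pi$ is closed under extensions, and count the classes of Hall subgroups of almost simple groups.
\end{small}

\section{Introduction}

All groups in this paper are finite, and $\pi$ is a set of primes. We write $\pi(n)$ for the set of primes dividing a positive integer $n$, and $n_\pi$ for the largest divisor of $n$ composed of primes from $\pi$. We put $\pi(G)=\pi(|G|)$. A {\it $\pi$-Hall subgroup} of $G$ is a subgroup of order $|G|_\pi$. The conjugacy classes of such subgroups form a set $K_\pi(G)$ of size $k_\pi(G)$. In the notation of \cite{Hall}, $G\in E_\pi$ means $k_\pi(G)\ge1$, $G\in C_\pi$ means $k_\pi(G)=1$, and $G\in D_\pi$ means that the maximal $\pi$-subgroups of $G$ are conjugate. For $B\unlhd A\leq G$, the automorphisms of $A/B$ induced by $N_G(A)\cap N_G(B)$ form the group $\Aut_G(A/B)$. A group $X$ is {\it almost simple with socle $S$} if $S$ is non-abelian simple and $S\leq X\leq\Aut(S)$.

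Our proofs use the classification of finite simple groups and the published description of their Hall subgroups. The parts of that description which we need are stated in Section~2.

The property $D_\pi$ is decided by the composition factors \cite[Theorem~7.7]{RV06}, and the simple $D_\pi$-groups are known in arithmetic terms. The simple $E_\pi$-groups are also known in such terms \cite[Appendix~1]{Surv}. Composition factors, however, do not decide $E_\pi$: the group $\PSL_2(7)$ has a $\{2,3\}$-Hall subgroup, while $\PGL_2(7)$ has none. The substitute is the next theorem. Part (a) is the main theorem of Revin and Vdovin \cite[Theorem~4]{RV11}, and part (b) is due to Gross \cite[Theorem~3.5]{Gross}.

\begin{thm}\label{Known}
Let $1=G_0<G_1<\ldots<G_l=G$ be a composition series.
\begin{itemize}
\item[{\em (a)}] If $G\in E_\pi$, then $\Aut_G(G_i/G_{i-1})\in E_\pi$ for all $i$.
\item[{\em (b)}] The converse holds if the series refines a chief series.
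\end{itemize}
\end{thm}

This moves the question to almost simple groups and leaves it open there. The problem of describing the almost simple $E_\pi$-groups is posed in \cite[Section~1]{RV11} as the missing step to an arithmetic criterion. Revin and Vdovin later proved a Frattini argument \cite[Theorem~1]{RV14}.

\begin{thm}\label{Frattini}
If $G\in E_\pi$ and $A\unlhd G$, then $G$ fixes a point of $K_\pi(A)$.
\end{thm}

So one needs to know how $\Aut(S)$ acts on $K_\pi(S)$ for simple $S$. Parts of this action are known. For several families, \cite{RV10} records automorphisms that move classes. Buturlakin and Khramova \cite[Proposition~1.1]{BK} showed that classes of solvable $\pi$-Hall subgroups are invariant when $|\pi\cap\pi(S)|\ge3$. Yang and Buturlakin \cite[Table~1]{YB} marked some families with non-solvable Hall subgroups as having an invariant class, and left the others undecided. We determine the whole action and so solve the problem.

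Throughout, $\tau=\pi\cap\pi(S)$ and $q=p^f$ with $p$ prime. For odd $q$ we define $\varepsilon=\pm1$ by $q\equiv\varepsilon\pmod4$. A sign $\eta$ is identified with $\pm1$, and $\PSL_n^+=\PSL_n$, $\PSL_n^-=\mathrm{PSU}_n$, $\PSp_2=\PSL_2$. The automorphism $\varphi$ of a classical group raises matrix entries to the $p$-th power, in a basis whose Gram matrix lies over $\mathbb F_p$. We use it for orthogonal groups only when $f$ is odd, so such a basis exists. The group of inner-diagonal automorphisms is $\Inndiag(S)$.

We call a simple group $S$ {\it $\pi$-exceptional} if it appears in the list below, where $p\notin\pi$ is required in (E2)--(E5). Each item also specifies which groups $X$ with $S\leq X\leq\Aut(S)$ are called {\it admissible}.

\begin{itemize}
\item[(E1)] $S=\PSL_n(q)$ and $\tau=\pi(\GL_b(q))$, where one of the following holds:

$n$ is an odd prime, $b=n-1$, $(n,q-1)=1$;

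$n=5$, $b=3$, $(10,q-1)=1$;

$n=7$, $b=4$, $(35,q-1)=(3,q+1)=1$;

$n=11$, $b=6$, $(462,q-1)=(5,q+1)=1$.

Here $X$ is admissible if $X\leq\PGaL_n(q)$.

\item[(E2)] $S=\PSp_{2n}(q)$ and $\tau\not\subseteq\pi(q-\varepsilon)$, where one of the following holds:

$\tau=\{2,3\}$, $(q^2-1)_\pi=48$, $n\in\{1,2,3,4,5,7,8\}$;

$\tau=\{2,3,5\}$, $(q^2-1)_\pi=120$, $1\le n\le7$.

Here $X$ is admissible if $|X:S|$ is odd.

\item[(E3)] $S=\PSL_4^\eta(q)\simeq\POm_6^\eta(q)$, $\tau=\{2,3,5\}$, $q\equiv5\eta\pmod8$, $(q+\eta)_3=3$, and $(q^2+1)_5=5$.

Here $X$ is admissible if $X\leq\PO_6^\eta(q)\langle\varphi\rangle$, where $\PO$ denotes the full isometry group modulo scalars.

\item[(E4)] $S=\Omega_7(q)$ with $|S|_\pi=2^9\cdot3^4\cdot5\cdot7$, or $S=\Omega_9(q)$ with $|S|_\pi=2^{14}\cdot3^5\cdot5^2\cdot7$.

Here $X$ is admissible if $|X:S|$ is odd.

\item[(E5)] $S=\POm_8^+(q)$ with $|S|_\pi=2^{12}\cdot3^5\cdot5^2\cdot7$.

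Here $X$ is admissible if $X\cap\Inndiag(S)=S$.
\end{itemize}

We can now state the main theorem.

\begin{thm}\label{Main}
{\em (a)} An almost simple group $X$ with socle $S$ satisfies $E_\pi$ if and only if $S\in E_\pi$ and, in case $S$ is $\pi$-exceptional, $X$ is admissible.

{\em (b)} Let $1=G_0<G_1<\ldots<G_l=G$ be a composition series with factors $S_i=G_i/G_{i-1}$. If $G\in E_\pi$, then
\begin{itemize}
\item[$(*)$] every $S_i$ satisfies $E_\pi$, and $\Aut_G(S_i)$ is admissible whenever $S_i$ is $\pi$-exceptional.
\end{itemize}
If the series refines a chief series, then $(*)$ is equivalent to $G\in E_\pi$.
\end{thm}

Thus induced automorphisms matter only for the listed composition factors. All of these are classical groups of dimension at most $16$, except for the first line of (E1).

The criterion extends to Hall subgroups of restricted structure. Let $\X$ be a nonempty class of groups which is closed under normal subgroups, homomorphic images and extensions, and contains the groups of order $r$ for all $r\in\pi$. Write $G\in E_\pi^\X$ if some $\pi$-Hall subgroup of $G$ lies in $\X$.

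\begin{cor}\label{ClassX}
A group $G$ satisfies $E_\pi^\X$ if and only if $G\in E_\pi$ and all composition factors of $G$ satisfy $E_\pi^\X$. Consequently, Theorems~{\em\ref{Known}} and~{\em\ref{Main}} remain true with $E_\pi^\X$ in place of $E_\pi$, and $E_\pi^\X$ is a formation.
\end{cor}

For the class of solvable groups, the analogue of Theorem~\ref{Known} follows from \cite[Theorems~1 and~2]{BK}. A Frattini argument for Hall subgroups from a complete class is proved, in a special situation, in \cite[Section~3]{GR}.

The groups $\Aut_G(S_i)$ depend on the series (see \cite{Vdo}). The next corollary says for which $\pi$ the hypothesis on the series can be dropped.

\begin{cor}\label{Closure}
The following conditions on $\pi$ are equivalent:
\begin{itemize}
\item[{\em (a)}] there is no $\pi$-exceptional group;
\item[{\em (b)}] $E_\pi$ is closed under extensions;
\item[{\em (c)}] a product of two normal $E_\pi$-subgroups always satisfies $E_\pi$;
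\item[{\em (d)}] every group having a composition series with property $(*)$ satisfies $E_\pi$.
\end{itemize}
For finite $\pi$ they hold if and only if $\{2,3\}\not\subseteq\pi$.
\end{cor}

These results come from the next theorem. It involves three more types of pairs $(S,\pi)$, with $p\notin\pi$ in (F2) and (F3).
\begin{itemize}
\item[(F1)] $S=\PSL_5(q)$, $\tau=\pi(\GL_2(q))$, $(30,q-1)=1$.
\item[(F2)] As (E2), but with $\tau\subseteq\pi(q-\varepsilon)$.
\item[(F3)] $S=\POm_{12}^-(q)$, $\tau=\{2,3\}$, $q\equiv\varepsilon\pmod{12}$, $(q^2-1)_\pi=24$.
\end{itemize}
In types (E2) and (F2) put $t=2$ if $n=7$, or if $n=5$ and $\tau=\{2,3\}$. Put $t=1$ otherwise.

\begin{thm}\label{Action}
Let $S$ be a non-abelian simple group, and let $S^\circ$ be the kernel of the action of $\Aut(S)$ on $K_\pi(S)$. Then $S^\circ\ne\Aut(S)$ if and only if $(S,\pi)$ has one of the types {\em (E1)--(E5)}, {\em (F1)--(F3)}.

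In type {\em (E5)} we have $k_\pi(S)=4$ and $(f,6)=1$, and $\Out(S)=\Sym_4\times\langle\varphi\rangle$ acts through the natural action of $\Sym_4$. In the other types $|\Aut(S):S^\circ|=2$, and each automorphism outside $S^\circ$ fixes exactly $k_0$ classes, as shown in the table. In types {\em (E2)} and {\em (E4)} the number $f$ is odd.
\end{thm}

\begin{center}
\begin{tabular}{c|c|c|c}
type & $k_\pi(S)$ & $S^\circ$ & $k_0$\\ \hline
(E1) & $2$ & $\PGaL_n(q)$ & $0$\\
(E2) & $2^t$ & $S\langle\varphi\rangle$ & $0$\\
(E3) & $2$ & $\PO_6^\eta(q)\langle\varphi\rangle$ & $0$\\
(E4) & $2$ & $S\langle\varphi\rangle$ & $0$\\ \hline
(F1) & $3$ & $\PGaL_5(q)$ & $1$\\
(F2) & $3^t$ & $S\langle\varphi\rangle$ & $1$\\
(F3) & $3$ & $\PO_{12}^-(q)\langle\varphi\rangle$ & $1$
\end{tabular}
\end{center}

\begin{cor}\label{Count}
Let $X$ be almost simple with socle $S$. Then $k_\pi(X)$ is the number of fixed points of $X$ on $K_\pi(S)$. In particular, $X\in C_\pi$ if and only if one of the following holds:
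\begin{itemize}
\item[{\em (a)}] $S\in C_\pi$;
\item[{\em (b)}] $(S,\pi)$ has one of the types {\em (F1)--(F3)}, and $X\not\leq S^\circ$;
\item[{\em (c)}] $(S,\pi)$ has type {\em (E5)}, $X$ is admissible, and $3$ divides $|X:S|$.
\end{itemize}
\end{cor}

The algorithm in \cite[Section~2]{VR10} reduces the property $C_\pi$ to almost simple groups. Corollary~\ref{Count} supplies the test needed there.

\section{Notation and preliminary results}

For classical groups and their automorphisms we refer to \cite[Chapter~2]{KL}. Factoring out a central subgroup gives a bijection on $\pi$-Hall subgroups, so we pass freely between a quasisimple classical group and its simple quotient $S$. For $p\ge5$ we have $p^2\equiv1\pmod{24}$, and therefore
\begin{equation}\label{Parity}
2\mid f\ \Rightarrow\ q\equiv1\!\!\pmod{24}\text{ and }16\mid q^2-1;\qquad 3\mid f\ \Rightarrow\ 9\mid q^2-1.
\end{equation}

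The first lemma is standard.

\begin{lem}\label{Basic}
Let $A\unlhd G$.
\begin{itemize}
\item[{\em (a)}] If $H$ is $\pi$-Hall in $G$, then $H\cap A$ and $HA/A$ are $\pi$-Hall in $A$ and $G/A$.
\item[{\em (b)}] Every $\pi$-separable group satisfies $C_\pi$.
\item[{\em (c)}] Let $G/A$ be a $\pi$-group. A $\pi$-Hall subgroup $U$ of $A$ equals $H\cap A$ for some $\pi$-Hall subgroup $H$ of $G$ if and only if $G$ fixes the $A$-class of $U$.
\item[{\em (d)}] Let $H,K$ be $\pi$-Hall in $G$. If $HA=KA$, and $H\cap A$ and $K\cap A$ are conjugate in $A$, then $H$ and $K$ are conjugate.
\end{itemize}
\end{lem}

\noindent{\bfseries Proof.} For (a)--(c) see \cite[Lemma~2.1]{RV10}. In (d) we may assume $H\cap A=K\cap A=U$. Then $H$ and $K$ lie in $N=N_{HA}(U)$. The series $1\leq U\leq N_A(U)\leq N$ shows that $N$ is $\pi$-separable, so (b) applies.\qed\medskip

The next three lemmas are quoted from the classification of Hall subgroups.

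\begin{lem}\label{Symmetric} {\em \cite[Lemma~2.3, Corollary~2.4]{RV10}}
Let $2,3\in\pi$. Then $k_\pi(\Alt_n)=k_\pi(\Sym_n)\le1$, and $\pi$-Hall subgroups of $\Sym_n$ are self-normalizing. A proper $\pi$-Hall subgroup $R$ of $\Sym_n$ exists exactly in the following cases:
\begin{itemize}
\item[{\em (a)}] $n\ge5$ is prime, $\pi\cap\pi(n!)=\pi((n-1)!)$, and $R=\Sym_{n-1}$;
\item[{\em (b)}] $n=7$ or $8$, $\pi\cap\pi(n!)=\{2,3\}$, and $R=\Sym_3\times\Sym_4$ or $\Sym_4\wr\Sym_2$, respectively.
\end{itemize}
\end{lem}

\begin{lem}\label{Others}
Let $H$ be a proper $\pi$-Hall subgroup of a simple group $S$, and let $2,3\in\tau$.
\begin{itemize}
\item[{\em (a)}] {\em \cite[Theorem~8.2]{Surv}} If $S$ is sporadic or the Tits group, then $S$ is one of $M_{11}$, $M_{22}$, $M_{23}$, $M_{24}$, $J_1$, $J_4$. If $S=M_{22}$, then $|S:H|=77$.
\item[{\em (b)}] {\em \cite[Lemmas~7.1--7.6]{RV10}} If $S$ is a non-classical group of Lie type in characteristic $p\notin\pi$, then $k_\pi(S)=1$.
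\item[{\em (c)}] {\em (\cite{Rev}; \cite[Theorems~8.3, 8.5, 8.6]{Surv})} If $S$ is of Lie type in characteristic $p\in\pi$, then one of the following holds:
\begin{itemize}
\item[{\em (i)}] $H$ lies in a Borel subgroup;
\item[{\em (ii)}] $S=\POm_{2n}^\pm(q)$, $n\ge4$, and $H$ is the stabilizer of a singular $1$-space;
\item[{\em (iii)}] $S=\PSL_n(q)$, $n\in\{4,8\}$, and $H$ is the stabilizer of an $n/2$-space;
\item[{\em (iv)}] $S=\PSL_n(q)$, and $H$ is the stabilizer of a flag whose factors have, in some order, either dimensions $n-b,b$ with $n,b,q$ as in {\em (E1)}, or dimensions $1,2,2$ with $(30,q-1)=1$.
\end{itemize}
Conversely, every flag stabilizer in {\em (iv)} has coprime order and index.
\end{itemize}
\end{lem}

We write unitary groups in an orthonormal basis. For $n=2m+k$ with $m,k\ge0$, define the group of block-monomial matrices
$$M_{m,k}=\SL_n^\eta(q)\cap\bigl((\GL_2^\eta(q)\wr\Sym_m)\times(\GL_1^\eta(q)\wr\Sym_k)\bigr).$$

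\begin{lem}\label{Classical} {\em \cite[Lemmas~3.1, 4.4, 4.3, 6.7]{RV10}}
Let $2,3\in\pi$ and $p\notin\pi$.
\begin{itemize}
\item[{\em (a)}] A $\pi$-Hall subgroup of $\PSL_2(q)$ is dihedral or isomorphic to $\Alt_4$, $\Sym_4$ or $\Alt_5$. The first kind occurs if and only if $\tau\subseteq\pi(q-\varepsilon)$. The others occur if and only if $(q^2-1)_\pi=24$, $48$, $120$, respectively. Each of the first two kinds forms one class. Each of the last two forms two classes, interchanged by $\PGL_2(q)$.
\item[{\em (b)}] $\Sp_{2n}(q)\in E_\pi$ if and only if $\SL_2(q)\in E_\pi$, $\Sym_n\in E_\pi$ and $\tau\subseteq\pi(q^2-1)$. In this case the natural inclusion of $M=\SL_2(q)\wr\Sym_n$ induces a bijection $K_\pi(M)\to K_\pi(\Sp_{2n}(q))$.
\item[{\em (c)}] For $n\ge3$, a $\pi$-Hall subgroup of $\SL_n^\eta(q)$ is conjugate to a subgroup of some $M_{m,k}$, with one exception. In type {\em (E3)} there are $\pi$-Hall subgroups $4.2^4.\Alt_6$; they form two classes, interchanged by $\GL_4^\eta(q)$.
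\item[{\em (d)}] Let $G=\Omega_n^\eta(q)$, $n\ge7$, and let $m$ be the largest number of pairwise orthogonal nondegenerate planes of sign $\varepsilon$ in the natural module. The classes of $\pi$-Hall subgroups of $G$ are the following.
\begin{itemize}
\item[{\em (i)}] If $\tau\subseteq\pi(q-\varepsilon)$ and $\Sym_m\in E_\pi$, one class, formed by the $\pi$-Hall subgroups that permute some set of $m$ such planes.
\item[{\em (ii)}] If $n=11$, at most one further class.
\item[{\em (iii)}] In type {\em (F3)}, two classes interchanged by the group of similarities. Their members lie in subgroups
$$M_0=(\Oo_2^\varepsilon(q)\wr\Sym_4)\times(\Oo_1(q)\wr\Sym_3)\times\Oo_1(q)$$
of $\Oo_{12}^-(q)$.
\item[{\em (iv)}] In type {\em (E4)}, two classes interchanged by $\mathrm{SO}_n(q)$.
\item[{\em (v)}] In type {\em (E5)}, four classes of subgroups $2.\Omega_8^+(2)$. The subgroup $\Sym_4$ of $\Out(S)$ generated by the diagonal and graph automorphisms permutes them naturally.
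\end{itemize}
\end{itemize}
\end{lem}

We now prove two invariance statements.

\begin{lem}\label{Field}
If $2,3\in\pi$ and $p\notin\pi$, then $\varphi$ acts trivially on $K_\pi(\PSL_2(q))$.
\end{lem}

\noindent{\bfseries Proof.} Automorphisms preserve the four kinds in Lemma~\ref{Classical}(a), so every orbit has length at most $2$. This settles the case of odd $f$. Let $f$ be even. By \eqref{Parity} the kind $\Alt_5$ does not occur. The group $\PSL_2(q)$ contains $\PGL_2(p)$, which is centralized by $\varphi$ and has a subgroup $\Sym_4$. So if the kind $\Sym_4$ occurs, $\varphi$ fixes one of its two classes, and hence both.\qed

\begin{lem}\label{Monomial}
Let $2,3\in\pi$, $p\notin\pi$ and $n\ge3$. If a $\pi$-Hall subgroup $H$ of $\SL_n^\eta(q)$ lies in $M=M_{m,k}$, then its class is fixed by $\Aut(\PSL_n^\eta(q))$.
\end{lem}

\noindent{\bfseries Proof.} Let $B$ be the group of block-diagonal matrices in $M$. Let $L=L_1\times\ldots\times L_m$, where $L_i=\SL_2^\eta(q)\simeq\SL_2(q)$ acts on the $i$-th block. Then $B$ and $L$ are normal in $M$, and $B/L$ is abelian.

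The group $\Out(\PSL_n^\eta(q))$ is generated by the images of $\varphi$, the inverse-transpose map, and conjugations by diagonal matrices of $\GL_n^\eta(q)$. Let $\alpha$ be one of these maps. It preserves $M$, $B$ and each $L_i$, and acts trivially on $M/B$. Thus $H^\alpha B=HB$. The group $HB/L$ is $\pi$-separable. By Lemma~\ref{Basic}(b) there is $c\in B$ such that $K=H^{\alpha c}$ satisfies $KL=HL$.

We have $H\cap L=U_1\times\ldots\times U_m$, where $U_i=H\cap L_i$ is $\pi$-Hall in $L_i$. Since $n\ge3$, the determinant of the $i$-th block can be compensated in another block. So $B$ induces the full group $\PGL_2(q)$ on $L_i$. The subgroup $H\cap B$ normalizes $U_i$ and contains a Sylow $2$-subgroup of $B$. Hence $\PGL_2(q)$ fixes the class of $U_i$. By Lemma~\ref{Classical}(a), the projective image of $U_i$ is dihedral or $\Alt_4$, and so every automorphism of $L_i$ fixes this class.

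It follows that $K\cap L=\prod_i U_i^{\alpha c}$ is conjugate in $L$ to $H\cap L$. By Lemma~\ref{Basic}(d), $K$ is conjugate to $H$, and therefore so is $H^\alpha$.\qed\medskip

The following example shows that every type occurs.

\begin{exmp}
The four lines of (E1) hold for $q=2,2,3,2$, respectively, and (F1) holds for $q=2$. The two lines of (E2) hold for $q=7$ and $q=11$. With $\pi=\{2,3\}$, type (F2) occurs for $q=23$ and type (F3) for $q=11$. Finally, let $q=173$. Then
$$q^2-1=2^3\cdot3\cdot29\cdot43,\quad q^2+1=2\cdot5\cdot41\cdot73,\quad q^2-q+1=3\cdot7\cdot13\cdot109,$$
while $q^2+q+1$ and $(q^4+1)/2$ are coprime to $210$. So $\PSL_4(173)$ is $\{2,3,5\}$-exceptional, and $\Omega_7(173)$, $\POm_8^+(173)$, $\Omega_9(173)$ are $\{2,3,5,7\}$-exceptional.
\end{exmp}

\section{Proof of the Main Theorem and Corollaries}

\noindent{\bfseries Proof of Theorem \ref{Action}.} The action is trivial whenever $k_\pi(S)\le1$, and it depends only on $\tau$.

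Suppose $\{2,3\}\not\subseteq\tau$. Then $k_\tau(S)\le2$ by \cite[Theorem~1.1]{RV10}. If $S\in E_\tau$, then $\Aut(S)\in E_\tau$ by \cite[Lemma~10]{RV11}. Theorem~\ref{Frattini} now gives a fixed class, so the action is trivial.

From now on $2,3\in\tau$ and $S$ is not a $\pi$-group. For alternating groups, and for non-classical groups of Lie type with $p\notin\pi$, Lemmas~\ref{Symmetric} and~\ref{Others}(b) give $k_\pi(S)\le1$. Among the groups in Lemma~\ref{Others}(a) only $M_{22}$ has outer automorphisms, and it has one class of subgroups of index $77$ \cite{Atlas}. Four cases remain.\medskip

{\slshape Case 1: $S$ is of Lie type and $p\in\pi$.} We use Lemma~\ref{Others}(c). The subgroups in (ii)--(iv) properly contain a Borel subgroup. So if one $\pi$-Hall subgroup is as in (i), then all are, and $k_\pi(S)=1$ because Borel subgroups are solvable and conjugate. In (ii) and (iii) we also get $k_\pi(S)=1$.

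In (iv) we have $(n,q-1)=1$, so $S=\SL_n(q)$. Let $P$ be one of the flag stabilizers, and let $b$ be the largest dimension of a factor of the flag. Then $P$ contains a copy of $\GL_b(q)$, and each prime divisor of $|P|$ divides $q$ or some $q^i-1$ with $i\le b$. Hence $\pi(P)=\pi(\GL_b(q))$, and $P$ is $\pi$-Hall exactly when this set equals $\tau$. This gives types (E1) and (F1).

For a fixed $n$, different multisets of dimensions in (iv) give subgroups of different indices. So the points of $K_\pi(S)$ correspond to the orderings of a single multiset. The group $\PGaL_n(q)$ fixes each ordering, and the inverse-transpose map reverses it. In (E1) there are two orderings and they are interchanged. In (F1) there are three, and only $(2,1,2)$ is fixed.\medskip

In the other cases $p\notin\pi$, so $p\ge5$.\medskip

{\slshape Case 2: $S=\PSp_{2n}(q)$, $n\ge1$.} We may assume the conditions of Lemma~\ref{Classical}(b). Put $L=\SL_2(q)$ and $M=L\wr\Sym_n$, and note that $\tau=\pi\cap\pi(L)$. Fix a $\pi$-Hall subgroup $R$ of $\Sym_n$, and let $s$ be its number of orbits. We parametrize $K_\pi(M)$ as in \cite[Lemma~2.5]{RV10}.

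Each class contains a subgroup $H$ with image $R$ in $\Sym_n$. Intersecting $H$ with the $n$ factors $L$ gives a tuple in $K_\pi(L)^n$ which is constant on $R$-orbits. By Lemma~\ref{Basic}(c),(d), each such tuple occurs and determines the class of $H$. Since $R$ is self-normalizing, two conjugate subgroups with image $R$ are conjugate in $L\wr R$, and so give the same tuple. Thus $K_\pi(S)$ is identified with $K_\pi(L)^s$.

We have $\Out(S)=\langle\delta\rangle\times\langle\varphi\rangle$. Here $\delta$ has order $2$ and is induced by $\mathrm{diag}(d,\ldots,d)$, where $d\in\GL_2(q)$ has non-square determinant. Both maps centralize $\Sym_n$ and act in the same way on all the factors $L$. So they act coordinatewise on $K_\pi(L)^s$. By Lemma~\ref{Field}, $\varphi$ acts trivially. By Lemma~\ref{Classical}(a), $\delta$ acts nontrivially if and only if $(q^2-1)_\pi$ is $48$ or $120$. Then $\tau$ is $\{2,3\}$ or $\{2,3,5\}$, respectively, and $S^\circ=S\langle\varphi\rangle$.

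Since $\pi(n!)\subseteq\pi(S)$, Lemma~\ref{Symmetric} shows that the condition $\Sym_n\in E_\pi$ now gives exactly the values of $n$ in (E2), and that $s=t$. If $\tau\subseteq\pi(q-\varepsilon)$, then $K_\pi(L)$ consists of the dihedral class and an interchanged pair. So $k_\pi(S)=3^t$, and $\delta$ fixes only the tuple whose entries are all dihedral. This is (F2). Otherwise $k_\pi(S)=2^t$ and $\delta$ fixes nothing. This is (E2), where $f$ is odd by \eqref{Parity}.\medskip

{\slshape Case 3: $S=\PSL_n^\eta(q)$, $n\ge3$.} By Lemmas~\ref{Classical}(c) and~\ref{Monomial}, the action is trivial outside type (E3). In type (E3), the prime $5$ lies in $\tau$ and does not divide $q(q^2-1)$. Hence it divides no $|M_{m,k}|$ with $2m+k=4$. So $k_\pi(S)=2$ and $|\Aut(S):S^\circ|=2$. By \eqref{Parity}, $f$ is odd.

To find $S^\circ$, view $S$ as $\POm_6^\eta(q)$. (For prime $q$ one could also consult the tables of \cite{BHR}.) Since $\eta=\varepsilon$, the form has square discriminant \cite[Proposition~2.5.10]{KL}, so the space has an orthonormal basis. The conditions in (E3) give
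$$|\Oo_6^\eta(q)|_\pi=2\,(q^2-1)_\pi(q^3-\eta)_\pi(q^4-1)_\pi=2\cdot24\cdot4\cdot240=2^6\cdot6!.$$
Hence the group of signed permutation matrices is $\pi$-Hall in $\Oo_6^\eta(q)$. Let $W$ be its image in $\PO_6^\eta(q)$. Then $W\cap S$ is $\pi$-Hall in $S$, and $SW=\PO_6^\eta(q)$ because $|\PO_6^\eta(q):S|=4$. Also $\varphi$ centralizes $W$. So $\PO_6^\eta(q)\langle\varphi\rangle$ fixes the class of $W\cap S$, and therefore both classes. It has order $4f|S|$, while $|\Out(S)|=8f$. Thus it equals $S^\circ$.\medskip

{\slshape Case 4: $S=\POm_n^\eta(q)$, $n\ge7$.} We use Lemma~\ref{Classical}(d).

In types (E4) and (E5), the number $(q^2-1)^{[n/2]}$ divides $|S|$. The given value of $|S|_\pi$ then forces $(q^2-1)_\pi=24$. So $(f,6)=1$ by \eqref{Parity}. Moreover class (i) is absent, since $5\in\tau$. In (E4) we obtain two interchanged classes, and $S^\circ/S$ is the unique subgroup $\langle\varphi\rangle$ of index $2$ in $\Out(S)\simeq Z_2\times Z_f$. In (E5) we obtain four classes. The automorphism $\varphi$ acts trivially on them, because it commutes with the natural action of $\Sym_4$.

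Outside these types $k_\pi(S)\le1$ unless $n\in\{11,12\}$. For these $n$ every automorphism of $S$ is induced by a semilinear similarity. Such a map preserves orthogonality and the signs of planes, so it fixes class (i) when that class exists. For $n=11$ there is at most one other class, and the action is trivial.

For $n=12$ only type (F3) is left, and $f$ is odd by \eqref{Parity}. Here $m=5$ and $\Sym_5\in E_\pi$, so class (i) exists. Hence $k_\pi(S)=3$, $|\Aut(S):S^\circ|=2$ and $k_0=1$. Let $G=\Omega_{12}^-(q)$, and take $H\leq M_0$ as in (iii). The group $M_0$ is solvable, so $M_0=(M_0\cap G)N_{M_0}(H)$ by the Frattini argument. A nondegenerate plane contains vectors of every nonzero norm. So $M_0$ contains reflections of both spinor norms, and $GM_0=\Oo_{12}^-(q)$. Therefore $\PO_{12}^-(q)$ fixes the class of $H$, and hence lies in $S^\circ$. The automorphism $\varphi$ has odd order, so it also lies in $S^\circ$. As $\PO_{12}^-(q)\langle\varphi\rangle$ has index $2$ in $\Aut(S)$, it equals $S^\circ$.\qed\medskip

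\noindent{\bfseries Proof of Corollary \ref{Count}.} By Theorem~\ref{Action}, the permutation group $Y$ induced by $X$ on $K_\pi(S)$ is a $\pi$-group. So every $\pi$-Hall subgroup $H$ of $X$ maps onto $Y$. Since $H$ fixes the class of $H\cap S$, so does $X$. Thus $H\mapsto H\cap S$ defines a map from $K_\pi(X)$ to the set of fixed points.

The group $X/S$ is solvable, so it has a $\pi$-Hall subgroup $M/S$, unique up to conjugacy. Lemma~\ref{Basic}(c), applied to $M$, shows that the map is surjective. Suppose $H$ and $K$ give the same fixed class. Conjugating $K$ does not change that class, so we may assume $HS=KS$. Then $H$ and $K$ are conjugate by Lemma~\ref{Basic}(d). The map is therefore bijective.

Outside type (E5), the statement on $C_\pi$ now follows from Theorem~\ref{Action}. Consider type (E5). Here $Y\leq\Sym_4$, and $\Inndiag(S)/S$ is the normal four-subgroup $V$ of $\Sym_4$. We claim that
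\begin{equation}\label{Four}
Y\text{ has a fixed point}\iff Y\cap V=1\iff X\text{ is admissible}.
\end{equation}
Nontrivial elements of $V$ fix no point. Conversely, suppose $Y$ fixes no point. If $Y$ is transitive, then $4$ divides $|Y|$, so $Y\cap V\ne1$. Otherwise $Y$ has two orbits of length $2$ and contains the corresponding double transposition. This proves the first equivalence. The second holds because $(v\varphi^j)^f=v$ for $v\in V$, as $f$ is odd.

A subgroup of $\Sym_4$ with a fixed point has exactly one if and only if its order is divisible by $3$. Since $3\nmid f$, we have $|Y|_3=|X:S|_3$. This gives (c).\qed\medskip

\noindent{\bfseries Proof of Theorem \ref{Main}.} (a) By Corollary~\ref{Count}, $X\in E_\pi$ if and only if $X$ fixes a point of $K_\pi(S)$. This requires $S\in E_\pi$, which we now assume. If $S$ is not $\pi$-exceptional, then $\Aut(S)$ has a fixed point by Theorem~\ref{Action}. In types (E1)--(E4), $X$ has a fixed point if and only if $X\leq S^\circ$. In (E1) and (E3) this is the definition of admissibility. In (E2) and (E4) it means that $|X:S|$ is odd, since $\Out(S)\simeq Z_2\times Z_f$ with $f$ odd. Type (E5) is settled by \eqref{Four}.

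(b) If $S_i$ is abelian, then $S_i$ and $\Aut_G(S_i)$ are cyclic and satisfy $E_\pi$. Otherwise $\Aut_G(S_i)$ is almost simple with socle $S_i$. So by (a), condition $(*)$ holds if and only if $\Aut_G(S_i)\in E_\pi$ for all $i$. Now apply Theorem~\ref{Known}.\qed\medskip

\noindent{\bfseries Proof of Corollary \ref{ClassX}.} A group lies in $\X$ if and only if its composition factors do. In particular, $\X$ contains all solvable $\pi$-groups. Necessity follows from Lemma~\ref{Basic}(a).

For sufficiency we first show the following: {\it if $X$ is an almost simple $E_\pi$-group with socle $S\in E_\pi^\X$, then $X$ fixes a class of $\pi$-Hall subgroups of $S$ that lie in $\X$.} Let $U\in\X$ be $\pi$-Hall in $S$. If $X$ acts trivially on $K_\pi(S)$, take the class of $U$. Otherwise $X$ acts nontrivially and fixes the class of some $U_0$. So the type is (E5) or one of (F1)--(F3). In (E5), $U_0\simeq U$. In (F1), the parabolic subgroups $U_0$ and $U$ have the same composition factors. In (F3), $U_0$ is a $\{2,3\}$-group and hence solvable. In (F2), Case~2 above shows that $U_0$ is an extension of a solvable group by $R$, and that $R$ is a homomorphic image of $U$. In each case $U_0\in\X$.

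Now let $1\ne G\in E_\pi$ have all its composition factors in $E_\pi^\X$, and let $A$ be a minimal normal subgroup. By induction on $|G|$, the group $G/A$ has a $\pi$-Hall subgroup $M/A\in\X$. We claim that $A$ has a $\pi$-Hall subgroup $W\in\X$ whose $A$-class is $G$-invariant. This is clear if $A$ is abelian.

Otherwise we argue as in \cite[Lemma~10]{RV14}. Write $A=S^{g_1}\times\ldots\times S^{g_r}$, where $S$ is simple and $g_1,\ldots,g_r$ is a right transversal of $N_G(S)$. By Theorem~\ref{Known}(a), $\Aut_G(S)\in E_\pi$. So $S$ has a $\pi$-Hall subgroup $U\in\X$ whose class is fixed by $N_G(S)$. Put $W=\prod_jU^{g_j}$. If $g\in G$ and $g_jg\in N_G(S)g_k$, then $U^{g_jg}$ is conjugate to $U^{g_k}$ in $S^{g_k}$. Hence $W^g$ is conjugate to $W$ in $A$, as claimed.

By Lemma~\ref{Basic}(c), $M$ has a $\pi$-Hall subgroup $H$ with $H\cap A=W$. It is $\pi$-Hall in $G$. Since $H/W\simeq M/A$, it lies in $\X$.

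Thus $E_\pi^\X$ is the intersection of $E_\pi$ with a class defined by composition factors. The analogues of Theorems~\ref{Known} and~\ref{Main} follow, because solvable groups satisfy $E_\pi^\X$ and the socle is the only non-abelian composition factor of an almost simple group. Finally, $E_\pi$ is a formation \cite[Corollary~8]{RV11}, so $E_\pi^\X$ is an intersection of two formations.\qed\medskip

\noindent{\bfseries Proof of Corollary \ref{Closure}.} If (a) holds, then by Theorem~\ref{Main} a group satisfies $E_\pi$ exactly when its composition factors do. This gives (b)--(d).

Suppose $S$ is $\pi$-exceptional. Then $S\in E_\pi$ by Theorem~\ref{Action}. Choose $x\in\Aut(S)$ such that $X=\langle S,x\rangle$ is not admissible, and put $m=|X:S|$. Then $X\notin E_\pi$, so (b) fails.

Let $\sigma$ be an $m$-cycle. In $X\wr\langle\sigma\rangle$ put $N=S^m$, $y=(x,\ldots,x)$ and $G=N\langle y,\sigma\rangle$. As $G/N$ is abelian, $A=N\langle\sigma\rangle$ and $B=N\langle y\sigma\rangle$ are normal in $G=AB$. Both $A/N$ and $B/N$ permute the factors of $N$ regularly. So $A$ and $B$ induce only inner automorphisms on the composition factors of $N$, and $A,B\in E_\pi$ by Theorem~\ref{Main}. But $G$ induces $X$ on the first factor of $N$, so $G\notin E_\pi$. Thus (c) fails.

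Next let $V$ be the regular permutation module of $X/S$ over $\mathbb F_2$, let $v$ be a basis vector, and put $G=V\rtimes X$. Take a composition series of $G$ that begins with $G_1=\langle v\rangle$ and $G_2=\langle v\rangle\times S$. Its only non-abelian factor is $G_2/G_1$. Since $N_G(G_1)=V\times S$, we have $\Aut_G(G_2/G_1)=S$, so $(*)$ holds. But $G/V\simeq X\notin E_\pi$. Thus (d) fails.

If $\{2,3\}\not\subseteq\pi$, then (a) holds by inspection of the list. Let $\pi$ be finite with $2,3\in\pi$. By Dirichlet's theorem there is a prime $q$ with $q\equiv7\pmod{144}$ and $q\equiv2\pmod r$ for all $r\in\pi\setminus\{2,3\}$. Then $q\notin\pi$, $(q^2-1)_\pi=48$, and $3$ does not divide $q-\varepsilon=q+1$. So $\PSL_2(q)$ has type (E2).\qed

\begin{thebibliography}{99}

\bibitem{BHR} J.~N.~Bray, D.~F.~Holt, C.~M.~Roney-Dougal, {\it The maximal subgroups of the low-dimensional finite classical groups}, Cambridge Univ. Press, 2013.

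\bibitem{BK} A.~A.~Buturlakin, A.~P.~Khramova, A criterion for the existence of a solvable $\pi$-Hall subgroup in a finite group, arXiv:1810.05350.

\bibitem{Atlas} J.~H.~Conway, R.~T.~Curtis, S.~P.~Norton, R.~A.~Parker, R.~A.~Wilson, {\it Atlas of finite groups}, Clarendon Press, 1985.

\bibitem{Gross} F.~Gross, On the existence of Hall subgroups, {\it J. Algebra} {\bf 98} (1986), 1--13.

\bibitem{GR} W.~Guo, D.~O.~Revin, When is the search of relatively maximal subgroups reduced to quotients?, arXiv:2110.15638.

\bibitem{Hall} P.~Hall, Theorems like Sylow's, {\it Proc. London Math. Soc.} (3) {\bf 6} (1956), 286--304.

\bibitem{KL} P.~Kleidman, M.~Liebeck, {\it The subgroup structure of the finite classical groups}, Cambridge Univ. Press, 1990.

\bibitem{Rev} D.~O.~Revin, Hall $\pi$-subgroups of finite Chevalley groups whose characteristic belongs to $\pi$, {\it Siberian Adv. Math.} {\bf 9} (1999), no.~2, 25--71.

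\bibitem{RV06} D.~O.~Revin, E.~P.~Vdovin, Hall subgroups of finite groups, {\it Contemp. Math.} {\bf 402} (2006), 229--263.

\bibitem{RV10} D.~O.~Revin, E.~P.~Vdovin, On the number of classes of conjugate Hall subgroups in finite simple groups, {\it J. Algebra} {\bf 324} (2010), 3614--3652.

\bibitem{RV11} D.~O.~Revin, E.~P.~Vdovin, An existence criterion for Hall subgroups of finite groups, {\it J. Group Theory} {\bf 14} (2011), 93--101; arXiv:0803.3868.

\bibitem{RV14} D.~O.~Revin, E.~P.~Vdovin, Frattini argument for Hall subgroups, {\it J. Algebra} {\bf 414} (2014), 95--104; arXiv:1401.7719.

\bibitem{Vdo} E.~P.~Vdovin, Groups of induced automorphisms and their application to studying the existence problem for Hall subgroups, {\it Algebra and Logic} {\bf 53} (2014), 418--421.

\bibitem{VR10} E.~P.~Vdovin, D.~O.~Revin, A conjugacy criterion for Hall subgroups in finite groups, arXiv:1004.1245.

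\bibitem{Surv} E.~P.~Vdovin, D.~O.~Revin, Theorems of Sylow type, {\it Russian Math. Surveys} {\bf 66} (2011), 829--870.

\bibitem{YB} N.~Yang, A.~A.~Buturlakin, A generalization of the Arad--Ward theorem on Hall subgroups, arXiv:2501.05865.

\end{thebibliography}

\end{document}
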